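\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\title{Gauge symmetry breaking implies Bose--Einstein condensation in a class of interacting lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gibbs states of the Bose--Hubbard model and of the hard-core lattice gas in periodic cubes of dimension $d\geq3$. The hopping amplitudes are strictly positive, but may decay arbitrarily fast. We prove that, for every positive temperature, every chemical potential and every strength of the repulsion, the density of particles in the zero mode converges to the square of the Bogoliubov quasi-average. Spontaneous breaking of the gauge symmetry therefore implies Bose--Einstein condensation in the usual sense, \textit{without} an external source. For these models this solves a problem posed by Lieb, Seiringer and Yngvason. The condensate is always of type I and its density does not fluctuate. For hopping of finite range the same conclusions are reduced to a condition on local correlations. The proofs rest on the location of the zeros of the generating functional and do not use reflection positivity.
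\end{abstract}

\section{Introduction and setup of the problem}

The condensate of a Bose gas is commonly measured in two ways. One may count the particles in the zero mode of the gauge invariant Gibbs state. Or, following Bogoliubov \cite{Bog}, one may add a source which breaks the gauge symmetry, remove it after the thermodynamic limit, and compute the \textit{quasi-average} of the field. In the physics literature the two results are usually identified. Mathematically this is an exchange of limits, and only one of the two inequalities is known in general.

We study this question for bosons on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $d\geq3$, of volume $V=L^d$, with the Hamiltonian
\begin{equation}\label{H}
H=-\sum_{x\in\Lambda}\sum_{y\in\mathbb Z^d}J(y)a_x^*a_{x+y}
+\frac U2\sum_{x\in\Lambda}n_x(n_x-1)-\mu\sum_{x\in\Lambda}n_x .
\end{equation}
Here $n_x=a_x^*a_x$, $\mu\in\mathbb R$ and $0<U\leq\infty$. For $U=\infty$ all Hamiltonians are compressed to the subspace $\{n_x\leq1\text{ for all }x\}$, and density matrices are extended by zero to the boson Fock space. This case is the spin-$\frac12$ XY model in a perpendicular field. Throughout, $|\cdot|$ is the maximum norm on vectors, $J(0)=0$, and
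\begin{equation}\label{J}
J(y)=J(-y)\geq0,\qquad \sum_y|y|^\alpha J(y)<\infty\quad\text{for some }\alpha\in(0,1].
\end{equation}
For a source $f\in\mathbb C^\Lambda$ let $\av{\cdot}_f$ be the Gibbs state, at inverse temperature $0<\beta<\infty$, of
\[
H(f)=H-\sum_x(f_xa_x^*+\bar f_xa_x).
\]
A constant source is denoted by its value $h\geq0$. We put
\[
p_\Lambda(h)=\frac1{\beta V}\ln\Tr e^{-\beta H(h)},\qquad
m_\Lambda(h)=\av{a_x}_h=\tfrac12p_\Lambda'(h).
\]
The limiting pressure $p=\lim_Lp_\Lambda$ is convex, and the quasi-average is $m_*=\frac12p'(0+)$. Finally, $\hat a_k=V^{-1/2}\sum_xe^{-ikx}a_x$ and $N_k=\hat a_k^*\hat a_k$, where $k\in(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$.

Let us recall what is known about the relation between $N_0$ and $m_*$.
\begin{itemize}
\item Condensation implies symmetry breaking: $\limsup_L\av{N_0}_0/V\leq m_*^2$. For Bose gases see Lieb, Seiringer and Yngvason \cite{LSY1}, S\"ut\H{o} \cite{Suto} and the earlier work \cite{FPV}. For spin systems see \cite{Gr,DLS,KT}.

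\item The converse does not follow from convexity. In \cite{LSY2} it is pointed out that the coherent state weight of $\hat a_0/\sqrt V$ could concentrate at the origin although $m_*>0$. To exclude this for realistic bosonic systems is posed there as an open problem.

\item A condensate can also be spread over many modes near $k=0$, which is called generalized condensation of type II or III \cite{BLP}. This happens in the ideal gas in elongated boxes, and in cubes for some interactions diagonal in momentum \cite{MV}. Its relation to quasi-averages is discussed in \cite{WZ}.

\item The two notions are equivalent in the mean-field scaling \cite{DNN}. For a fixed interaction, the closest result we know concerns the isotropic Heisenberg ferromagnet in $d=3$, whose order parameter commutes with the Hamiltonian. At sufficiently low temperature its zero-field magnetization is uniformly distributed on the sphere with radius the spontaneous magnetization \cite{OA1}. Proofs of condensation, such as \cite{DLS,OA2}, give a positive lower bound on $\av{N_0}_0/V$ in a part of the phase diagram.
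\end{itemize}

Our main result, Theorem \ref{main} with Corollary \ref{cor}, is that
\begin{equation}\label{result}
J(y)>0\ \text{ for all }y\neq0\qquad\Longrightarrow\qquad
\lim_{L\to\infty}\frac{\av{N_0}_0}V=m_*^2
\end{equation}
for \textit{all} $\beta$, $\mu$ and $U$. Moreover, the coherent state weight converges to the uniform measure on the circle of radius $m_*$, and the modes $k\neq0$ carry no generalized condensate.

Two comments on the scope of (\ref{result}) are in order. First, there is no small parameter and no exceptional set, so critical points are included. We do not decide for which parameters $m_*>0$. Second, no quantitative lower bound on $J$ is required. Exponential or Gaussian decay is allowed, and so is nearest-neighbour hopping with an arbitrarily small positive tail. For hopping of strictly finite range our result is only conditional, see Section \ref{S5}.

The paper is organized as follows. In Section \ref{S2} we establish a Lee--Yang property of the generating functional and derive several inequalities from it. In Section \ref{S3} we show that the generalized condensate has the full density $m_*^2$. This is the only place where $J>0$ is used. In Section \ref{S4} we prove that all of it lies in the zero mode. Section \ref{S5} contains some remarks, and Appendix A the thermodynamic estimates.

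From now on we absorb $\beta$ into $J,U,\mu$ and the sources, so that $\beta=1$. Constants $C$ depend only on $d,J,U,\mu$, and $o(1)$ refers to $L\to\infty$. A statement proved for arbitrary sequences of parameters will also be used along subsequences and in its equivalent uniform form.

\section{Generating functionals}\label{S2}

For an integer $r\leq L/2$ let $v_x$ be $r^{-d}$ times the indicator of $x+\{0,\dots,r-1\}^d$, and let $\hat v_r(k)=\sum_yv_0(y)e^{iky}$. Define
\begin{equation}\label{Q}
M_x=\sum_yv_x(y)a_y,\qquad Q_r=\sum_xM_x^*M_x=\sum_k|\hat v_r(k)|^2N_k .
\end{equation}
A density matrix $\sigma$ defines a probability measure $\langle z|\sigma|z\rangle\prod_xd^2z_x/\pi$ on $\mathbb C^\Lambda$, where $|z\rangle$ are the coherent vectors. We write $\E$ for its expectation and put $\xi_x=\sum_yv_x(y)z_y$. Then
\begin{equation}\label{Hus}
\E\,e^{s\cdot\bar z+s'\cdot z}=e^{s\cdot s'}\av{e^{s\cdot a^*}e^{s'\cdot a}},\qquad
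\E|\xi_x|^2=\av{M_x^*M_x}+r^{-d}.
\end{equation}
We combine this functional with the partition function into
\begin{equation}\label{F}
F(f,g;s,s')=\Tr\big(e^{-H+f\cdot a^*+g\cdot a}\,e^{s\cdot a^*}e^{s'\cdot a}\big),
\end{equation}
and set $Z(f,g)=F(f,g;0,0)$, $Z(f)=Z(f,\bar f)$. Transposition in the occupation number basis gives $F(f,g;s,s')=F(g,f;s',s)$.

A polynomial is \textit{stable} if it does not vanish when all variables have positive real part. Suppose that the variables are divided into \textit{plus} and \textit{minus} variables. We call a real polynomial \textit{admissible} if it is stable or zero, and each of its monomials has the same degree in the two groups. Let $\mathcal L$ be the class of locally uniform limits of admissible polynomials. By Hurwitz's theorem, $\mathcal L$ is preserved when a variable is replaced by a non-negative linear combination, possibly zero, of variables of its own group.

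Every $F\in\mathcal L$ is invariant under multiplication of the plus variables by $e^{i\gamma}$ and the minus variables by $e^{-i\gamma}$. If $F\not\equiv0$ and all the rotated variables have positive real part, then
\begin{equation}\label{LY}
F\neq0,\qquad \re(e^{-i\gamma}\partial_+\ln F)\geq0,\qquad \re(e^{i\gamma}\partial_-\ln F)\geq0 .
\end{equation}
Here $\partial_\pm$ is the derivative in any plus or minus variable. For polynomials this is seen by factorizing in that variable.

We need the following classical facts, see \cite{LS} for (a) and \cite{RS} for (b), (c).
\begin{itemize}
\item[(a)] (Lieb--Sokal) If $P_0+yP_1$ is stable, where $P_0,P_1$ do not depend on $y$, then $P_0+\partial P_1$ is stable or zero, for the derivative $\partial$ in any other variable.
\item[(b)] (Grace--Walsh--Szeg\H{o}) A symmetric multi-affine polynomial is stable if its restriction to the diagonal is.
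\item[(c)] (Laguerre) If the polynomial $\sum c_nx^n$ has only real zeros, so has $\sum q^{n^2}c_nx^n$ for $0<q\leq1$.
\item[(d)] (Carath\'eodory) If $\phi$ is holomorphic in the unit disc, $\re\phi\geq0$ and $\phi(0)\geq0$, then $|\phi(t)|\leq\phi(0)\frac{1+|t|}{1-|t|}$ and $|\phi'(0)|\leq2\phi(0)$.
\end{itemize}

The next proposition is a variant of the theorems of Asano \cite{As} and Suzuki and Fisher \cite{SF}. We prove it by their method, splitting sites as in \cite{Gr2}.

\begin{proposition}\label{PLY}
The functional (\ref{F}) belongs to $\mathcal L$, with plus variables $f,s$ and minus variables $g,s'$. This holds for any symmetric hopping matrix with non-negative off-diagonal and real diagonal entries.
\end{proposition}
\pf To an operator $T$ on finitely many two-level systems associate the polynomial $\sum_{A,B}\langle A|T|B\rangle z^Aw^B$, where $A,B$ are the sets of occupied systems. Products and traces of operators are obtained by multiplying such polynomials in disjoint sets of $z,w$ variables and applying contractions $c_0+c_1z+c_2w+c_3zw\mapsto c_0+c_3$. By (a), a contraction of a stable polynomial is stable or zero.

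Let $b_i^*,b_i$ be the raising and lowering operators and $c\geq0$. The gates $1+cfb_i^*$, $1+cgb_i$ and $1+cb_i^*b_j$ have the polynomials
\[
1+z_i(w_i+cf),\quad 1+w_i(z_i+cg),\quad
z_iw_j\big[(z_i^{-1}+w_i)(w_j^{-1}+z_j)+c\big].
\]
They are stable, jointly with $f$ and $g$, because a product of two numbers with positive real part avoids $(-\infty,0]$.

Place $\ell$ two-level systems at each site. Let $D_\epsilon$ vanish on the orthogonal complement of their symmetric subspace, and multiply the symmetric vector with $n$ particles by $d_n=e^{-\epsilon(Un(n-1)/2-\mu n)}$. Diagonal hopping is included in $\mu$. With all $z_i=z$ and $w_i=w$ the polynomial of $D_\epsilon$ is $\sum_n\binom\ell nd_n(zw)^n$. By (c) it vanishes only for $zw<0$, so by (b) the polynomial of $D_\epsilon$ is stable.

Replace $a_x$ by $\ell^{-1/2}\sum_ib_{x,i}$. Form the Trotter product with step $\epsilon$ from the operators $D_\epsilon$ and the gates for the hopping and the sources, and append the gates which make up $e^{s\cdot a^*}e^{s'\cdot a}$. The trace is stable, and it is admissible by conservation of the particle number. As $\epsilon\to0$ it converges to (\ref{F}) for the truncated operators
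\[
a^*|n\rangle=\sqrt{(n+1)(1-n/\ell)}\,|n+1\rangle .
\]
The choice $\ell=1$ gives the hard-core gas. For $U<\infty$ expand in the off-diagonal hopping and in the sources. All coefficients are non-negative and increase with $\ell$ to those of (\ref{F}). The limiting series converges everywhere, since the interaction grows quadratically in $\sum_xn_x$, the hopping linearly, and the sources like its square root. Hence the convergence as $\ell\to\infty$ is locally uniform.\qed

Our first application concerns the response to a rotation of the sources. For $G\subset\Lambda$, $\lambda>0$ and $\psi\in\mathbb C^G$ with $\|\psi\|_\infty<1$, put
\begin{equation}\label{Phi}
\Phi(\psi)=\ln Z\Big(\lambda\sum_{x\in G}(1+i\psi_x)v_x,\ \lambda\sum_{x\in G}(1-i\psi_x)v_x\Big).
\end{equation}
Let $K$ be the Hessian of $\Phi$ at $0$, and let $m_x=\av{M_x}$ for the source $\lambda\sum_Gv_y$.

\begin{lemma}\label{LK}
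The matrix $K$ is positive semidefinite, $K_{xy}\geq0$ and $\sum_yK_{xy}=2\lambda m_x$. For $\|\psi\|_\infty\leq\frac14$,
\begin{equation}\label{Taylor}
\Big|\Phi(\psi)-\Phi(0)-\tfrac12\sum_{x,y}K_{xy}\psi_x\psi_y\Big|
\leq C\lambda\,(\max_xm_x)\,\|\psi\|_\infty\|\psi\|_2^2 .
\end{equation}
\end{lemma}
\pf The function $\Phi$ is even. It is convex for real $\psi$, since then the perturbation is self-adjoint and linear in $\psi$.

Regard the coefficients of the $v_x$ in (\ref{Phi}) as independent plus and minus variables. Give one plus variable a small positive imaginary part and let $\gamma\downarrow-\pi/2$ in (\ref{LY}). We get $\im\partial_+\ln Z\leq0\leq\im\partial_-\ln Z$. So at positive arguments $\partial_+\partial_+\ln Z\leq0\leq\partial_+\partial_-\ln Z$, and by symmetry $\partial_-\partial_-\ln Z\leq0$. Thus all four terms of
\begin{equation}\label{four}
K_{xy}=-\lambda^2(\partial_{+,x}-\partial_{-,x})(\partial_{+,y}-\partial_{-,y})\ln Z
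\end{equation}
are non-negative. For the coefficients $\lambda e^{\pm i\theta_x}$ the Hessian of $\ln Z$ in $\theta$ is $K-\operatorname{diag}(2\lambda m_x)$. By gauge invariance it annihilates the constants, which gives the row sums.

By (\ref{LY}) and (d), $|\partial_x\Phi|\leq C\lambda m_x$ for $\|\psi\|_\infty\leq\frac34$. Cauchy's estimate gives $\sum_y|\partial_x\partial_y\Phi|\leq C\lambda m_x$ for $\|\psi\|_\infty\leq\frac12$. The Hessian is symmetric, so its $\ell^2$ operator norm is at most $C\lambda\max m_x$ there. By the Schwarz lemma it differs from $K$ by at most $C\lambda(\max m_x)\|\psi\|_\infty$. Two integrations give (\ref{Taylor}).\qed

For $G=\Lambda$, $r=1$ and $\lambda=h$ the matrix $K/(2hm_\Lambda(h))$ is the transition matrix of a symmetric random walk. We denote its Fourier multiplier by $P_h(k)$. Then
\begin{equation}\label{walk}
0\leq P_h(k)\leq1,\qquad 1-P_h(nk)\leq n^2(1-P_h(k)),\quad n\in\mathbb N .
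\end{equation}
The truncated Duhamel function of $a_x^*$ and $a_y$ lies between $0$ and $K_{xy}/h^2$, by (\ref{four}). With Lemma \ref{A1} this gives
\begin{equation}\label{Ward}
\av{N_k}_h-Vm_\Lambda(h)^2\delta_{k,0}\leq C/h,\qquad 0<h\leq1 .
\end{equation}

The second application expresses cumulants through zeros, as in \cite{New}.

\begin{lemma}\label{Lcum}
Let $F(f,g;s,s')$ be any function in $\mathcal L$ with scalar $s,s'$ and $F(\cdot,\cdot;0,0)\not\equiv0$. At $s=s'=0$ put
\[
u=\partial_s\partial_{s'}\ln F,\qquad w=-\partial_s^2\ln F,\qquad w'=-\partial_{s'}^2\ln F .
\]
\textup{(i)} If all components of $f,g$ are non-zero with argument in $[-\pi/4,\pi/4]$, then $w$, $w'$ and $2u+w+w'$ have non-negative real part.

\noindent\textup{(ii)} If all components of $f,g$ are positive, then $|\partial_s^2\partial_{s'}\ln F|\leq2u\sqrt w$.
\end{lemma}
\pf It suffices to treat admissible polynomials.

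(i) We may use (\ref{LY}) with any $|\gamma|<\pi/4$. The zeros $s_j$ of $F(f,g;s,0)$ therefore satisfy $|\arg(-s_j)|\leq\pi/4$, and $w=\sum s_j^{-2}$ has non-negative real part. The same holds for $w'$. Next, $F(f,g;it,-it)\neq0$ if $|\arg t|<\pi/4$, as one sees by taking $-\pi/4<\gamma<-|\arg t|$. The opposite sign of $\gamma$ covers $|\arg(-t)|<\pi/4$. So the zeros $t_j$ lie within the angle $\pi/4$ of the imaginary axis, and $2u+w+w'=-\sum t_j^{-2}$.

(ii) Now any $|\gamma|<\pi/2$ is allowed. The $s_j$ are therefore negative, and $|s_j|^{-1}\leq\sqrt w$. Letting $\gamma\downarrow-\pi/2$, we see that the real rational function $\phi(s)=\partial_{s'}\ln F(f,g;s,0)$ has $\im\phi\geq0$ in the upper half-plane. Hence $\phi(s)=c+c's+\sum_jc_j/(s_j-s)$ with $c',c_j\geq0$. It follows that $|\phi''(0)|\leq2\sqrt w\,\phi'(0)$.\qed

Apply this to (\ref{F}) with $s,s'$ replaced by $sv_x,s'v_x$. For a constant source $h>0$ and $m=m_\Lambda(h)$ we have
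\begin{equation}\label{uw}
u=\av{M_x^*M_x}-m^2,\qquad 0\leq w=w'=m^2-\av{M_x^2}\leq u+r^{-d}.
\end{equation}
The last inequality follows from $\av{(M_x+M_x^*-2m)^2}\geq0$.

\section{Gibbs states and generalized condensation}\label{S3}

We call a positive null sequence $h=h_L$ \textit{effective} if $m_\Lambda(h_L)\to m_*$. By convexity $\limsup m_\Lambda(h_L)\leq m_*$ for every null sequence, and a null sequence above an effective one is effective. Lemma \ref{A2} gives
\[
2m_\Lambda(h)\geq\frac{p_\Lambda(h)-p_\Lambda(0)}h\geq2m_*-\frac C{hL^\alpha},
\]
so $h_L=L^{-\alpha/2}$ is effective.

By (\ref{Q}), the quantity $\av{Q_r}/V$ for large fixed $r$ measures the generalized condensate. We say that the model has \textit{property} (G) if
\begin{equation}\label{G}
\liminf_{L\to\infty}V^{-1}\av{Q_r}_{f_L}\geq m_*^2
\end{equation}
for every fixed $r$ and every sequence of sources with $\|f_L\|_\infty\to0$.

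\begin{theorem}\label{TG}
If $J(y)>0$ for all $y\neq0$, then property \textup{(G)} holds.
\end{theorem}
\pf Choose an effective sequence $h\geq\|f_L\|_\infty$. Let $r=r_L\to\infty$ so slowly that $r\leq L/2$ and $h/\min_{0<|y|<r}J(y)\to0$. Fix $A>0$. For $0\leq\tau\leq Ah$ and large $L$, the Hamiltonian $H+\tau Q_r$ still has non-negative off-diagonal hopping, so Section \ref{S2} applies to it. We show that this penalty does not reduce the order parameter.

Put $\pi(\tau,f)=V^{-1}\ln\Tr e^{-H(f)-\tau Q_r}$. For a constant source $b$ write $m(\tau,b)=\frac12\partial_b\pi$ and $q(\tau,b)=-\partial_\tau\pi=m^2+u$. Equality of the mixed derivatives gives
\begin{equation}\label{Burgers}
\partial_\tau m=-m\,\partial_bm-\tfrac12\partial_bu ,
\end{equation}
an analogue of the Burgers equation of mean-field theory \cite{BZ}. By (\ref{LY}), Lemma \ref{Lcum}(i), (d) and (\ref{uw}),
\[
|\partial_bm|\leq C/b,\qquad|\partial_bu|\leq C(u+r^{-d})/b .
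\]
If $b\to0$, then Lemma \ref{A4} gives $u\leq m_*^2-m^2+o(1)$.

Fix $c\geq1$ and move along the line $b=ch+m_*\tau$, $0\leq\tau\leq Ah$. By (\ref{Burgers}),
\[
\Big|\frac{dm}{d\tau}\Big|=\Big|(m_*-m)\partial_bm-\tfrac12\partial_bu\Big|
\leq\frac Ch\big(|m-m_*|+o(1)\big).
\]
Since $m(0,ch)\to m_*$, Gronwall's inequality shows that $m(Ah,th)\to m_*$ for every real $t\geq1+m_*A$. The functions $t\mapsto m(Ah,th)$ are holomorphic with non-negative real part for $\re t>0$. By Vitali's theorem they converge to $m_*$ at $t=1$ as well. In particular $q(Ah,h)\geq m_*^2-o(1)$.

By Lemma \ref{A1}, $|\pi(\tau,f_L)-\pi(\tau,h)|\leq Ch$. Using twice the convexity in $\tau$, we get
\[
V^{-1}\av{Q_r}_{f_L}\geq\frac{\pi(0,f_L)-\pi(Ah,f_L)}{Ah}\geq q(Ah,h)-\frac CA .
\]
Let $L\to\infty$ and then $A\to\infty$. This proves (\ref{G}) with $r=r_L$. For fixed $r_0$ we have $|\hat v_{r_L}|^2\leq|\hat v_{r_0}|^2+o(1)$ uniformly in $k$, and the density is bounded. Hence (\ref{G}) holds for $r_0$.\qed

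\section{Gibbs states and condensation of type I}\label{S4}

In this section we assume only (\ref{J}) and property (G). By a diagonal argument, for every null sequence $e_L$ there is $r=r_L\to\infty$, $r\leq\ln L$, such that
\begin{equation}\label{G2}
\inf_{\|f\|_\infty\leq e_L}V^{-1}\av{Q_r}_f\geq m_*^2-o(1).
\end{equation}
With Lemma \ref{A4} this fixes the modulus of the block variables. It remains to show that their phases agree across the whole torus. We lower the source in finitely many stages. In steps $1^\circ$--$4^\circ$ we suppose that $m_*>0$ and that
\begin{equation}\label{hyp}
L^{-a}\text{ is effective, for a given }0<a\leq2.7 .
\end{equation}

$1^\circ$. We first show that the phase cannot follow a rapidly varying source. Spin-wave theory predicts the next bound with the exponent $1/2$.

\begin{lemma}\label{Lstiff}
There are $h_*>0$ and $C_*$ such that, for large $L$, one has $P_h(k)<\frac12$ whenever $L^{-a}\leq h\leq h_*$ and $|k|\geq C_*h^{0.45}$.
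\end{lemma}
\pf Take a null sequence $h\geq L^{-a}$, a sequence $k\neq0$, and $r$ as in (\ref{G2}) with $e_L=2h$. Write $m=m_\Lambda(h)$ and $P=P_h(k)$. Let $\varphi_x$ be the positive multiple of $\cos kx$ with mean square one, so that $|\varphi_x|\leq\sqrt2$. For $f=h(1+it\varphi)$ and $g=h(1-it\varphi)$ put
\[
m_y^+=\partial_{f_y}\ln Z,\qquad m_y^-=\partial_{g_y}\ln Z,\qquad
\Gamma(t)=\frac1V\sum_x(v_x\cdot m^+)(v_x\cdot m^-).
\]
By (d), $\Gamma$ is holomorphic and uniformly bounded for $|t|\leq\frac14$.

At $t=0$ the cumulants (\ref{uw}) tend to zero, by Lemma \ref{A4} and because $h$ is effective. By Lemma \ref{Lcum}(i) and (d), they tend to zero uniformly in $x$ and $|t|\leq\frac14$. For real $t$ we conclude from (\ref{G2}) that
\[
\Gamma(t)=V^{-1}\av{Q_r}_f-o(1)\geq\Gamma(0)-o(1).
\]
Since the derivatives of $\Gamma$ near $0$ are bounded, $\liminf\Gamma''(0)\geq0$.

We compute this derivative. By the definition of $P$,
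\[
V^{-1}\ln Z(h+i\eta\varphi,h-i\eta\varphi)=p_\Lambda(h)+\eta^2mP/h+O(\eta^4).
\]
Differentiating in $h$ and then putting $\eta=th$, we find that the spatial mean of $m^++m^-$ is $2m+t^2h^2\partial_h(mP/h)+O(t^4)$. Further, $m_y^++m_y^-$ is even in $t$, and $ih(m_y^+-m_y^-)=2hmPt\varphi_y+O(t^3)$. Thus $m_y^\pm=m\mp itmP\varphi_y+O(t^2)$, and
\[
\tfrac12\Gamma''(0)=m^2\big(h\partial_hP-P+|\hat v_r(k)|^2P^2\big)+mP\,h\partial_hm .
\]
The last term tends to zero by Vitali's theorem, since $m_\Lambda(ch)\to m_*$ for all $c\geq1$.

Fix $n=200$, and note that $\hat v_r(k)\to0$ uniformly for $|k|\geq1/n$. The sequences $h$ and $k$ were arbitrary. Hence for each $\epsilon>0$ there is $h_*>0$ such that, for large $L$ and $L^{-a}\leq h\leq h_*$,
\begin{equation}\label{ODE}
h\partial_hP\geq P-P^2-\epsilon\quad(k\neq0),\qquad
h\partial_hP\geq P-\epsilon\quad(|k|\geq1/n).
\end{equation}
Suppose that $k\neq0$, $P_h(k)\geq\frac12$ and $h'=3n^2h\leq h_*$. Take $\epsilon$ small, depending only on $n$. The second inequality forces $|k|<1/n$, since otherwise $P_{h'}(k)>1$. The first, compared with the logistic equation, gives $1-P_{h'}(k)\leq1/(2n^2)$. By (\ref{walk}), $P_{h'}(nk)\geq\frac12$, and $|nk|=n|k|$. Iterating, we get $|k|<n^{-j}$ for every $j\geq1$ with $(3n^2)^jh\leq h_*$. Since $\ln n/\ln(3n^2)>0.45$, the lemma follows.\qed

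$2^\circ$. We now consider the Gibbs states with a constant source $0\leq h\leq L^{-a}$. Fix $r$ as in (\ref{G2}) with $e_L=L^{-a}$, and define the phases $\zeta_x=\xi_x/|\xi_x|$. By translation invariance, (\ref{G2}) and Lemma \ref{A4},
\begin{equation}\label{mod}
\E|\xi_x-m_*\zeta_x|^2\to0
\end{equation}
uniformly in $x$ and $h$. Put
\[
\nu(k)=\E\Big|\frac1V\sum_xe^{-ikx}\zeta_x\Big|^2,\qquad
\delta_L(h)=\sum_{k\neq0}\nu(k)=1-\nu(0),\qquad X_x=\zeta_x\bar\zeta_0 .
\]
Then $\E|X_x-1|^2\leq4\delta_L(h)$. Our aim is $\delta_L(h)\to0$. The next lemma shows that small phase fluctuations cannot be dominated by rare large rotations.

\begin{lemma}\label{Ltail}
Uniformly in $x$ and in $0\leq h\leq L^{-a}$,
\[
\E|X_x-1|^4\leq9\,(\E|X_x-1|^2)^{3/2}+o(1).
\]
\end{lemma}
\pf Let $\bar F(s,s')$ be the average of $F(he^{i\gamma},he^{-i\gamma};s,s')$ over $\gamma$. On polynomials in the scalar sources $f,g$ this average is the operator $\sum_j(h^2\partial_f\partial_g)^j/(j!)^2$, evaluated at $f=g=0$. By the product formula for the Bessel function $J_0$, this operator is a product of factors $1+c\,\partial_f\partial_g$ with $c\geq0$. Each factor preserves admissibility: multiply by $1+cyy'$ and apply (a) twice. Hence $\bar F\in\mathcal L$.

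An admissible polynomial in one plus and one minus variable is a polynomial in their product, with zeros only in $(-\infty,0]$. Therefore
\[
\bar F(\rho v_x,\rho v_x)/Z(h)\leq\exp(\rho^2\av{M_x^*M_x}_h)\leq e^{C\rho^2},\qquad\rho>0 .
\]
By (\ref{Hus}), all exponential moments of $|\xi_x|$ are bounded uniformly in $L$.

Take any sequences $x,h$ and a subsequence along which $X_x$ converges in law to some $X$. This law is invariant under conjugation, because the density matrix is real. By (\ref{Hus}) and (\ref{mod}), after rescaling the variables by $m_*$,
\[
\E\exp\big(s_0\bar\omega+s_0'\omega+s\,\bar\omega\bar X+s'\omega X\big)\in\mathcal L ,
\]
where $\omega$ is uniform on the unit circle and independent of $X$. Apply Lemma \ref{Lcum}(ii) at $s_0=s_0'=\rho$ and let $\rho\to\infty$, which concentrates $\omega$ at $1$. With $c_j=\E X^j$, the cumulants become
\[
u=1-c_1^2,\qquad w=c_1^2-c_2,\qquad \partial_s^2\partial_{s'}\ln F=c_1(w-u).
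\]
Since $u-w=2\operatorname{Var}(\re X)\geq0$, we obtain $|c_1|(u-w)\leq2u^{3/2}$.

Let $\chi=\E|X-1|^2=2(1-c_1)\geq u$. If $\chi\leq1$, then $c_1\geq\frac12$ and $\E|X-1|^4=2(u-w)+\chi^2\leq9\chi^{3/2}$. If $\chi>1$, use $\E|X-1|^4\leq4\chi$.\qed

$3^\circ$. Suppose that, along a subsequence, $h=h_L\leq L^{-a}$ satisfies $\delta_L(h)=\delta$ for a fixed $\delta\in(0,1)$. Put
\[
\varepsilon=\delta^{7/6},\qquad \kappa=\tfrac14\delta^{1/6},\qquad Y_x=\im X_x .
\]
In the rest of this step the constants $C$ do not depend on $\delta$, and the inequalities hold for $L$ large, depending on $\delta$. We shall prove that
\begin{equation}\label{high}
\sum_{|k|\geq L^{-0.4a}}\nu(k)\leq C\varepsilon .
\end{equation}

Let $\tilde Y_x$ be $Y_x$ clipped to $[-\kappa,\kappa]$ and rounded towards zero to a multiple of $\delta$. It takes at most $2/\delta$ values, and $|\tilde Y_x-Y_x|\leq Y_x^2/\kappa+\delta$. By Lemma \ref{Ltail},
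\begin{equation}\label{Y}
\E Y_x^2\leq4\delta,\qquad\E|X_x-1|^4\leq C\delta^{3/2},\qquad\E(\tilde Y_x-Y_x)^2\leq C\varepsilon .
\end{equation}
We test the state with sources aligned with its own random phases.

\begin{lemma}\label{Ltest}
Let $G\subset\Lambda$ and $\lambda>0$, possibly depending on $L$, satisfy $\|\lambda\sum_Gv_x\|_\infty\to0$ and $hV+\ln L=o(\lambda|G|)$. Let $K$ be the Hessian of (\ref{Phi}). Let $\psi=\psi(z)\in[-\kappa,\kappa]^G$ take at most $\exp(C\varepsilon\lambda|G|)$ values and satisfy $\sum_G\E(\psi_x-Y_x)^2\leq C\varepsilon|G|$. Then
\begin{equation}\label{test}
\E\big(\psi,(2\lambda m_*-K)\psi\big)\leq C\varepsilon\lambda|G| .
\end{equation}
\end{lemma}
\pf Let $\eta$ be the $L$-th root of unity nearest to $\zeta_0$. Apply Lemma \ref{A3} to $H(h)$ with $\phi_x=\lambda\eta(1+i\psi_x)$. Removing the source $h$ from the partition functions costs $O(hV)$, and then $\eta$ drops out by gauge invariance. With (\ref{mod}) we get
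\[
\E\Phi(\psi)\geq\ln Z(0)+2\lambda m_*\sum_{x\in G}\E(\re X_x+\psi_xY_x)-C\varepsilon\lambda|G| .
\]
Since $|X_x|=1$,
\[
\re X_x+\psi_xY_x=1+\tfrac12\psi_x^2-\tfrac12(\psi_x-Y_x)^2-\tfrac18|X_x-1|^4 .
\]
On the other hand, convexity in $\lambda$ and Lemma \ref{A4} give
\begin{equation}\label{conv}
\Phi(0)-\ln Z(0)\leq2\lambda\sum_{x\in G}m_x\leq2\lambda|G|(m_*+o(1)).
\end{equation}
The expected remainder in (\ref{Taylor}) is at most $C\lambda\kappa\delta|G|\leq C\varepsilon\lambda|G|$. Comparing the two bounds on $\E\Phi(\psi)$ gives (\ref{test}).\qed

The restriction on the number of values of $\psi$ prevents us from taking $G=\Lambda$ and $\psi=\tilde Y$. We therefore use the lemma twice.

\textit{Sparse sources.} Let $R=\lceil L^{0.99a/d}\rceil$. Partition $\Lambda$ into boxes with sides between $R$ and $2R$, and let $G$ contain one arbitrary point of each box. Then $|G|$ is of order $VL^{-0.99a}$. Take $\lambda=\delta^{-3}$ and $\psi_x=\tilde Y_x$. We have $\|\lambda\sum_Gv_x\|_\infty\leq2^d\lambda r^{-d}$ and $\ln(2/\delta)\leq C\varepsilon\lambda$, so Lemma \ref{Ltest} applies.

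We claim that the diagonal of $K$ is negligible. Using $\av{\cdot}_{L^{-a}}$ as a trial state in the Gibbs variational principle, we obtain from (\ref{hyp})
\[
\Phi(0)-\ln Z(0)\geq2\lambda|G|\,m_\Lambda(L^{-a})-CVL^{-a}=2\lambda|G|(m_*-o(1)).
\]
By (\ref{conv}), the mean of $m_x$ over $G$ tends to $m_*$. By Lemma \ref{A4}, the mean of $\av{M_x^*M_x}-m_x^2$, for the source $\lambda\sum_Gv_y$, then tends to zero. Now $K_{xx}/\lambda^2$ is the Duhamel variance of $i(M_x^*-M_x)$. By Lemma \ref{A1} it is at most $4(\av{M_x^*M_x}-m_x^2)+Cr^{-d}$. Hence $\sum_GK_{xx}=o(|G|)$.

Let $\bar m=\max(m_*,\max_Gm_x)=m_*+o(1)$ and $S=K/(2\lambda\bar m)$. By Lemma \ref{LK}, $S$ has non-negative entries and row sums at most one, and $(1-S)^2\leq1-S$. Dropping its diagonal, we deduce from (\ref{test}) that
\begin{equation}\label{pred}
\sum_{x\in G}\E\Big(\tilde Y_x-\sum_{y\in G\setminus\{x\}}S_{xy}\tilde Y_y\Big)^2\leq C\varepsilon|G| ,
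\end{equation}
uniformly in the choice of $G$.

For $G'\subset\Lambda$ let $e(x,G')$ be the minimum of $\E(\tilde Y_x-\sum_{G'}c_y\tilde Y_y)^2$ over deterministic $c_y\geq0$ with $\sum c_y\leq1$. It decreases when $G'$ grows. By (\ref{pred}), $\sum_Ge(x,G\setminus\{x\})\leq C\varepsilon|G|$. Choose the points of $G$ independently and uniformly in their boxes, and average. Each point is independent of the others, and the boxes have comparable volumes. So the average of $\sum_{x\in\Lambda}e(x,G)$ is at most $C\varepsilon V$. Consequently there are one such set $G_0$ and deterministic coefficients $c_{xy}$ for which
\begin{equation}\label{psi}
\psi_x=\sum_{y\in G_0}c_{xy}\tilde Y_y\quad\text{satisfies}\quad
|\psi_x|\leq\kappa,\qquad\sum_{x\in\Lambda}\E(\psi_x-Y_x)^2\leq C\varepsilon V .
\end{equation}

\textit{Dense sources.} Now take $G=\Lambda$, $\lambda=L^{-0.98a}$ and $\psi$ from (\ref{psi}). It has at most $(2/\delta)^{|G_0|}=e^{o(\lambda V)}$ values, so Lemma \ref{Ltest} applies again. This time $K$ is the Fourier multiplier $2\lambda m_\Lambda(\lambda)|\hat v_r(k)|^2P_\lambda(k)$. Let $\Pi$ be the projection on the modes $|k|\geq L^{-0.4a}$. Since $0.45\cdot0.98>0.4$, Lemma \ref{Lstiff} gives
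\[
2\lambda m_*-K\geq\lambda m_*\Pi-o(\lambda).
\]
Hence $\E\|\Pi\psi\|_2^2\leq C\varepsilon V$. By (\ref{Y}) and (\ref{psi}), also $\E\|X-1-i\psi\|_2^2\leq C\varepsilon V$. The left side of (\ref{high}) equals $V^{-1}\E\|\Pi X\|_2^2$, and $\Pi$ annihilates the constants. This proves (\ref{high}).

\medskip
$4^\circ$. Define the interval
\[
\mathcal I_L=[L^{-1.1a},L^{-a}]\ \text{ if }a<2.7,\qquad \mathcal I_L=[0,L^{-a}]\ \text{ if }a=2.7 .
\]
For $h\in\mathcal I_L$ the remaining non-zero modes are negligible. If $a=2.7$, there are none for large $L$, because $0.4a>1$. If $a<2.7$, their number is at most $CVL^{-0.4ad}$. By (\ref{mod}), (\ref{Ward}) and $d\geq3$,
\[
m_*^2\sum_{0<|k|<L^{-0.4a}}\nu(k)\leq\frac1V\sum_{0<|k|<L^{-0.4a}}(\av{N_k}_h+1)+o(1)
\leq CL^{-0.1a}+o(1).
\]
Together with (\ref{high}), this shows that if $\delta_L(h_L)=\delta$ along a subsequence with $h_L\in\mathcal I_L$, then
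\[
\delta\leq C\delta^{7/6}.
\]
This is impossible for small $\delta>0$. But $\delta_L$ is continuous in $h$, and $\delta_L(L^{-a})\leq1-|\E\zeta_0|^2\to0$ by (\ref{hyp}) and (\ref{mod}). The intermediate value theorem gives $\sup_{\mathcal I_L}\delta_L\to0$. Since $\sum_xz_x=\sum_x\xi_x$, we conclude that, uniformly for $h\in\mathcal I_L$,
\begin{equation}\label{zero}
\E\Big(\Big|\frac1V\sum_xz_x\Big|-m_*\Big)^2\to0,\qquad\frac{\av{N_0}_h}V\to m_*^2 .
\end{equation}

We can now put the four steps together.

\begin{theorem}\label{main}
Let $d\geq3$, $0<U\leq\infty$, $\mu\in\mathbb R$, and assume (\ref{J}) and property \textup{(G)}. Let $h_L\geq0$ be any null sequence, for instance $h_L=0$. Then
\begin{itemize}
\item[\textup{(i)}] $\displaystyle\lim_{L\to\infty}V^{-1}\av{N_0}_{h_L}=m_*^2$;
\item[\textup{(ii)}] $\displaystyle\lim_{\epsilon\downarrow0}\limsup_{L\to\infty}V^{-1}\sum_{0<|k|\leq\epsilon}\av{N_k}_{h_L}=0$;
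\item[\textup{(iii)}] for $h_L=0$ the law of $V^{-1}\sum_xz_x$ converges to the uniform measure on the circle of radius $m_*$, and for $b\in\mathbb C$
\[
\lim_{L\to\infty}\Big\langle e^{i(b\hat a_0^*+\bar b\hat a_0)/\sqrt V}\Big\rangle_0=J_0(2m_*|b|).
\]
\end{itemize}
\end{theorem}
\pf By Lemma \ref{A4}, for every $r\to\infty$ with $r\leq L/2$,
\begin{equation}\label{up}
m_\Lambda(h_L)^2\leq V^{-1}\av{N_0}_{h_L}\leq V^{-1}\av{Q_r}_{h_L}\leq m_*^2+o(1).
\end{equation}
If $m_*=0$, this proves (i) and (iii).

Let $m_*>0$ and $a_j=2.7\cdot(1.1)^{-j}$. For large $j$ we have $a_j\leq\alpha/2$, so (\ref{hyp}) holds for $a_j$. If it holds for $a_j$ with $j\geq1$, apply (\ref{zero}) and (\ref{Ward}) at $h=L^{-a_{j-1}}$. Since $hV\to\infty$, we get $m_\Lambda(h)\to m_*$, which is (\ref{hyp}) for $a_{j-1}$. After finitely many steps we reach $a_0=2.7$. Then (\ref{zero}) proves (i) for $h_L\leq L^{-2.7}$. Larger null sequences are effective, and for them (i) follows from (\ref{up}). Statement (iii) follows from (\ref{zero}), gauge invariance and (\ref{Hus}).

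Suppose that (ii) fails. Then along a subsequence the modes $0<|k|\leq\epsilon_L$ carry a density bounded away from zero, for some $\epsilon_L\to0$. Choose $r\to\infty$ with $r\epsilon_L\to0$. By (\ref{Q}) and (i), this contradicts (\ref{up}).\qed

\begin{corollary}\label{cor}
Let $d\geq3$, and let $J$ satisfy (\ref{J}) and $J(y)>0$ for all $y\neq0$. Then \textup{(i)--(iii)} hold for all $0<\beta<\infty$, $\mu\in\mathbb R$ and $0<U\leq\infty$. In particular, the gauge symmetry is spontaneously broken if and only if the zero mode is macroscopically occupied in the absence of a source.
\end{corollary}
\pf Combine Theorems \ref{TG} and \ref{main}.\qed

\section{Concluding remarks}\label{S5}

\textbf{5.1} The Bessel function in (iii) is the condensate factor found by Araki and Woods \cite{AW} for the ideal gas with a fixed number of condensed particles. Here it appears in the grand-canonical ensemble of an interacting gas, with the amplitude determined by the pressure.

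\medskip\noindent
\textbf{5.2} Theorem \ref{main} also describes the passage from the symmetric state to the quasi-average. For constant sources $Z(f,g)$ depends only on $fg$, so that $Z''(h)+Z'(h)/h=4\partial_f\partial_gZ$. By Lemma \ref{A1} the right side is $4V(\av{N_0}_h+O(1))Z(h)$. Hence $y(b)=Z(b/V)/Z(0)$ satisfies
\[
y''+y'/b=4(m_*^2+o(1))\,y,\qquad y(0)=1,\quad y'(0)=0,
\]
uniformly for bounded $b>0$. It follows that
\[
\lim_{L\to\infty}m_\Lambda(b/V)=m_*\frac{I_1(2m_*b)}{I_0(2m_*b)} ,
\]
where $I_0,I_1$ are the modified Bessel functions. If $m_*>0$, a null sequence is therefore effective exactly when $h_LV\to\infty$.

\medskip\noindent
\textbf{5.3} We have not proved (G) for hopping of finite range, and in particular not for pure nearest-neighbour hopping. For such models Theorem \ref{main} reduces the problem to (\ref{G}), which involves only correlations at a fixed distance in the limiting states. Ground states, the canonical ensemble and continuous gases are not treated here.

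\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{proposition}{0}

Here we prove the thermodynamic estimates used above. They do not depend on the Lee--Yang property. We write $H'$ for any Hamiltonian of the form $H(f)$ with $\|f\|_\infty\leq2$, in which the hopping is an arbitrary real symmetric matrix $(J_{xy})$ with absolute row sums at most $1+\sum_yJ(y)$. Its Gibbs density matrix is $\sigma$.

\medskip\noindent
\textbf{A.1} The first lemma collects versions of the inequalities of \cite{FB,FV}.

\begin{lemma}\label{A1}
One has $\av{n_x^2}\leq C$. Let $A=\sum_x\varphi_xa_x-c$ with $\|\varphi\|_2=1$ and $c\in\mathbb C$, and put $D(\theta)=\Tr(\sigma^{1-\theta}A^*\sigma^\theta A)$. Then
\[
|D(\theta)-\av{A^*A}|\leq C\quad(0<\theta<1),\qquad\|[\sigma^{1/2},A]\|_{\rm HS}\leq C .
\]
\end{lemma}
\pf The function $D$ is convex on $[0,1]$. With compressed operators when $U=\infty$,
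\[
D(0)=\av{A^*A},\qquad|D(1)-D(0)|\leq1,
\]
\[
D'(0)=-\av{A^*[H',A]},\qquad D'(1)-D'(0)=\av{[A^*,[H',A]]}.
\]
For $U<\infty$ and $A=a_x$, the inequality $D'(0)\leq1$ gives
\[
U\av{n_x(n_x-1)}\leq C\big(1+\max_y\av{n_y}\big).
\]
At a site of maximal density this bounds that density, and then it bounds all $\av{n_x^2}$.

Next, for all $U$, $|\av{[a_x^*,[H',a_y]]}|\leq C(|J_{xy}|+\delta_{xy})$, so $D'(1)-D'(0)\leq C$. Together with $|D(1)-D(0)|\leq1$ this bounds $|D'|$. Finally, in the full Fock space, $\|[\sigma^{1/2},A]\|_{\rm HS}^2=2\av{A^*A}+1-2D(\frac12)$.\qed

In particular, the derivatives of $\ln\Tr e^{-H'}$ with respect to a hopping entry or a component of the source are bounded by $C$. Let $p_B(h)$ be the pressure of a rectangular box $B\subset\mathbb Z^d$ with free boundary conditions.

\begin{lemma}\label{A2}
For $0\leq h\leq1$ the limit $p(h)$ exists and $|p_\Lambda(h)-p(h)|\leq CL^{-\alpha}$. If all sides of $B$ are at least $r$, then $|p_B(h)-p(h)|\leq Cr^{-\alpha}$.
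\end{lemma}
\pf Removing all bonds which leave $B$ changes the logarithm of a partition function by at most
\[
C|B|\sum_yJ(y)\min(1,d|y|/r)\leq C|B|r^{-\alpha}.
\]
Any two boxes with sides at least $r$ tile a common larger box, so their pressures differ by at most $Cr^{-\alpha}$. The torus is compared with the cube of side $L$ in the same way.\qed

\noindent
\textbf{A.2} The next lemma allows the sources to depend on the coherent state variables, at the price of an entropy term.

\begin{lemma}\label{A3}
Let $\phi=\phi(z)\in\mathbb C^G$ take at most $n$ values. Then
\begin{multline*}
\E\ln\Tr\exp\Big(-H'+\sum_{x\in G}(\phi_xM_x^*+\bar\phi_xM_x)\Big)\\
\geq\ln\Tr e^{-H'}+2\re\sum_{x\in G}\E\,\bar\phi_x\xi_x-\ln n-Cr^{-d/2}\sum_{x\in G}\sup|\phi_x| ,
\end{multline*}
where $\E$ refers to $\sigma$.
\end{lemma}
\pf Let $E_j$ be the integral of $|z\rangle\langle z|$ over the set where $\phi$ takes its $j$-th value $\phi^j$. Define probabilities $q_j$ and states $\sigma_j$ by $q_j\sigma_j=\sigma^{1/2}E_j\sigma^{1/2}$. Then $\sum_jq_j\sigma_j=\sigma$, so the von Neumann entropies satisfy $\sum_jq_jS(\sigma_j)\geq S(\sigma)-\ln n$.

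Use $\sigma_j$ as a trial state for the source $\phi^j$ and average with the weights $q_j$. The energies add up to $\Tr\sigma H'$. With $\Psi_x=\sum_j\bar\phi_x^jE_j$, the source terms are
\[
\sum_jq_j\bar\phi_x^j\Tr\sigma_jM_x=\Tr(\Psi_x\sigma^{1/2}M_x\sigma^{1/2}),
\]
whereas $\E\,\bar\phi_x\xi_x=\Tr(\Psi_x\sigma M_x)$. The difference is at most $\|\Psi_x\|\,\|[\sigma^{1/2},M_x]\|_{\rm HS}$. Since $\|\Psi_x\|\leq\sup|\phi_x|$ and $\|v_x\|_2=r^{-d/2}$, Lemma \ref{A1} finishes the proof.\qed

As a consequence we get a local form of the upper bound of \cite{Gr,LSY1}.

\begin{lemma}\label{A4}
Let $r\to\infty$, $r\leq L/2$, $\tau\to0$ and $\|f\|_\infty\to0$. In the Gibbs state of $H(f)+\tau Q_r$,
\[
\max_x\E(|\xi_x|-m_*)_+^2\to0 .
\]
In particular $|\av{M_x}|^2\leq\av{M_x^*M_x}\leq m_*^2+o(1)$ uniformly in $x$.
\end{lemma}
\pf Fix $0<\epsilon\leq1$. Let $\chi$ be the indicator of $\{|\xi_x|>m_*\}$ and $\eta$ the $r$-th root of unity nearest to $\xi_x/|\xi_x|$. Apply Lemma \ref{A3} with $G=\{x\}$ and $\phi_x=\epsilon r^d\chi\eta$.

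Let $B$ be the support of $v_x$. At the cost $o(r^d)$ we may remove from the partition functions the bonds leaving $B$, the source $f$ on $B$, and the terms of $\tau Q_r$ which touch $B$. They then factorize, and Lemma \ref{A2} and gauge invariance give
\[
2\epsilon\,\E\chi|\xi_x|\leq(p(\epsilon)-p(0))\,\E\chi+o(1).
\]
Thus $\limsup\E(|\xi_x|-m_*)_+\leq(p(\epsilon)-p(0))/(2\epsilon)-m_*$, and the right side tends to zero with $\epsilon$. Convergence in mean square follows, since $\E|\xi_x|^4\leq C$ by Lemma \ref{A1}.\qed

\end{document}
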